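\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BK}{\mathbb{K}}
\newcommand{\oK}{\overline{\mathbb{K}}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\unl}{\underline}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Rigidity of shuffle algebras]{Rigidity of shuffle algebras and their integral forms:\\ isomorphisms, automorphisms and derivations}
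\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for spherical trigonometric Feigin--Odesskii shuffle algebras, under mild conditions on their zeta functions. Every isomorphism between two such algebras is automatically graded and is given by a monomial change of variables. More generally, we classify all homomorphisms with a nondegenerate linear part. As a consequence, we prove the analogue of the Andruskiewitsch--Dumas conjecture for positive subalgebras of quantum loop algebras, in their shuffle realization, in every symmetrizable Kac--Moody type. We also determine the automorphisms of the Lusztig integral form in every finite type, and show that the localized preprojective $K$-theoretic Hall algebra, as an abstract ring, determines the underlying graph of the quiver.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

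Let $U^>_v(L\fg)$ be the subalgebra of the quantum loop algebra generated by the coefficients $e_{i,r}$ of Drinfeld's currents $e_i(z)$. For simple $\fg$, the assignment $e_{i,r}\mapsto x_{i,1}^r$ identifies it with a shuffle algebra of the kind introduced in \cite{FO98,Enr00}:
\begin{equation}\label{eq:Psi}
  \Psi\colon U^>_v(L\fg)\xrightarrow{\ \sim\ } S .
\end{equation}
This was proved in all finite types in \cite{NT21}. For classical types and $G_2$, the papers \cite{Tsy18,HT24,HT25} obtain \eqref{eq:Psi} from specialization maps, and extend it to the Lusztig and RTT integral forms. Other zeta functions yield quantum toroidal algebras and $K$-theoretic Hall algebras \cite{Neg21,Neg22}.

\medskip
\noindent
All these constructions start from a chosen set of generators. The grading, the variables $x_{i,r}$, the wheel conditions and the integral forms are defined through that choice. It is natural to ask how much of this structure belongs to the algebra itself. Can one algebra have two essentially different shuffle realizations?

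\medskip
\noindent
We show that it cannot. For zeta functions satisfying three elementary conditions (Definition~\ref{def:adm}), every isomorphism between the spherical shuffle algebras has the form
\begin{equation}\label{eq:monomial}
  e_{i,r}\longmapsto \lambda_i\,c_i^{\,r}\,e'_{\sigma(i),\,\epsilon_i r+m_i},
  \qquad \lambda_i,c_i\in\BK^\times,\quad \epsilon_i=\pm1,\quad m_i\in\BZ,
\end{equation}
and we determine exactly when \eqref{eq:monomial} defines an isomorphism (Theorem~\ref{thm:main}). No compatibility with gradings, coproducts or Cartan currents is assumed. For simple $\fg$ with Dynkin diagram $\mathrm{Dyn}(\fg)$ on the vertex set $I$, this gives
\begin{equation}\label{eq:aut}
  \Aut U^>_v(L\fg)\simeq \big(\BQ(v)^\times\big)^{|I|+1}\rtimes\big(\BZ^I\rtimes\Aut \mathrm{Dyn}(\fg)\big),
\end{equation}
and the same formula holds for the spherical shuffle algebra of any indecomposable symmetrizable Kac--Moody type. We also compute the homogeneous derivations (Theorem~\ref{thm:der}).

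\medskip
\noindent
The closest earlier results concern finite quantum groups. Andruskiewitsch and Dumas \cite{AD08} conjectured that $\Aut U_v^>(\fg)$ is generated by rescalings and diagram symmetries. Yakimov \cite{Yak14} proved this through a rigidity theorem for quantum tori, see also \cite{GY13}, and the derivations of $U^>_v(\fg)$ were computed in \cite{LLO25}. These works treat iterated Ore extensions, which embed into quantum tori of finite rank. Shuffle algebras are not finitely generated, and in general no explicit PBW basis is available for them. To our knowledge, \eqref{eq:aut} is new even for $\mathfrak{sl}_2$.

\medskip
\noindent
From \cite{Yak14} we borrow the division of the problem into a graded part and a unipotent part. Our treatment of the two parts is different. The quadratic relations force any first order deformation of a current $e_i(z)$ to be supported at the points $z=x_{i,r}$. It follows that a unipotent homomorphism is the conjugation by a formal series $u$. To control $u$, we specialize the variables to generic geometric progressions. This specialization goes back to Feigin--Odesskii and underlies the difference operator representations of \cite{GKLO05}, see \cite{Tsy22}. An argument of Skolem--Noether type shows that each specialization of $u$ is a finite sum, which forces the homomorphism to be trivial.

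\medskip
\noindent
Our results concern the positive subalgebras. We do not determine the automorphism group of the whole algebra $U_v(L\fg)$, which also has braid group symmetries.

\subsection{Outline of the paper}

\noindent
$\bullet$ In Section~\ref{sec:pre}, we fix the notation, state Theorems~\ref{thm:main} and~\ref{thm:der}, and introduce the specialization maps.

\noindent
$\bullet$ In Section~\ref{sec:der}, we study derivations and prove Theorem~\ref{thm:der}.

\noindent
$\bullet$ In Section~\ref{sec:hom}, we treat the linear and the unipotent parts of a homomorphism, and prove Theorem~\ref{thm:main}.

\noindent
$\bullet$ In Section~\ref{sec:app}, we apply these theorems to quantum loop algebras, their integral forms, and $K$-theoretic Hall algebras.

\section{Preliminaries}\label{sec:pre}

\subsection{Shuffle algebras}

Let $\BK$ be a field of characteristic zero with algebraic closure $\oK$, let $\CO=\BK[z^{\pm1}]$, and let $I$ be a finite nonempty set of \emph{colors}. Fix nonzero elements $\zeta_{ij}(z)\in\CO[(z-1)^{-1}]$ for $i,j\in I$, and put
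\[
  g_{ij}(z)=\zeta_{ij}(z)/\zeta_{ji}(z^{-1}).
\]
A \emph{colored set} of type $\unl k\in\BN^I$ is a set $S=\bigsqcup_i S_i$ with $|S_i|=k_i$. If $x,y$ have colors $i,j$, we abbreviate $\zeta_{ij}(x/y)$ and $g_{ij}(x/y)$ to $\zeta(x/y)$ and $g(x/y)$.

Let $\CR_{\unl k}$ be the space of all rational functions $F(S)$ in a colored set of variables of type $\unl k$ that are symmetric in each $S_i$. The space $\CR=\bigoplus_{\unl k}\CR_{\unl k}$ is an associative algebra under the \emph{shuffle product}
\begin{equation}\label{eq:shuffle}
  (F\star G)(S)=\sum_{S=S'\sqcup S''}F(S')\,G(S'')\prod_{x\in S',\,y\in S''}\zeta(x/y).
\end{equation}
We call $|\unl k|=\sum_ik_i$ the \emph{total degree}. For $f\in\CO$, let $e_i[f]\in\CR_{\mathbf 1_i}$ be the function $f(x)$ of one variable of color $i$. We write
\[
  e_{i,r}=e_i[z^r],\qquad e_i(z)=\sum_{r\in\BZ}e_{i,r}z^{-r}=\delta(x/z),\qquad \delta(z)=\sum_{r\in\BZ}z^r .
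\]
The \textbf{spherical shuffle algebra} $A=A(\zeta)\subset\CR$ is the subalgebra generated by all $e_{i,r}$. Its component of total degree $d$ is denoted by $A_d$. By \eqref{eq:shuffle}, it is spanned by the functions
\begin{equation}\label{eq:span}
  \sum p(x_1,\dots,x_N)\prod_{a<b}\zeta(x_a/x_b),
\end{equation}
where $p$ is a Laurent polynomial and the sum runs over all orderings $(x_1,\dots,x_N)$ of $S$ with a prescribed sequence of colors. In particular, $A_{\unl k}$ is a module over the ring $\Lambda_{\unl k}$ of color-symmetric Laurent polynomials.

\begin{Def}\label{def:adm}
We call $\zeta$ \textbf{admissible} if the following conditions hold.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=1.2cm]
\item Each $\zeta_{ii}$ has a simple pole at $z=1$.
\item For each $i$, there is $q_i\in\BK^\times$, not a root of unity, such that $\zeta_{ii}(q_i)=0$ and $\zeta_{ii}(q_i^{-s})\neq0$ for all $s\geq1$.
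\item If $i,i'\in I$ and $c\in\oK^\times$ satisfy $g_{i'j}(z)=g_{ij}(cz)$ for all $j\in I$, then $i'=i$ and $c=1$.
\end{enumerate}
\end{Def}

From now on, all zeta functions are admissible and the $q_i$ are fixed. By (A1) and (A2), we have $g_{ii}(1)=-1$ and $g_{ii}(q_i)=0$, so $g_{ii}$ is not constant. Write $g_{ij}(z/w)=Q_{ij}(z,w)/P_{ij}(z,w)$ with coprime homogeneous polynomials $P_{ij},Q_{ij}$. Then
\begin{equation}\label{eq:diag}
  P_{ii}(z,z)=-Q_{ii}(z,z)\neq0,
\end{equation}
and \eqref{eq:shuffle} gives the \emph{quadratic relations}
\begin{equation}\label{eq:quad}
  P_{ij}(z,w)\,e_i(z)\star e_j(w)=Q_{ij}(z,w)\,e_j(w)\star e_i(z).
\end{equation}

We shall use some elementary facts about formal series over a field $L$. The multiplication map $L[[z^{\pm1}]]\otimes_LL[[w^{\pm1}]]\to L[[z^{\pm1},w^{\pm1}]]$ is injective. A series is \emph{torsion} if it is killed by a nonzero polynomial. Its minimal polynomial, normalized to be monic with nonzero constant term, is unchanged by field extensions. We call the set of its roots the \emph{support} of the series. Over an algebraically closed field, a torsion series $C$ is uniquely a sum of primary components $C^t$, killed by powers of $z-t$. The series killed by $z-t$ are the multiples of $\delta(t/z)$. The series $\delta(t/z)$ for distinct $t$ are linearly independent.

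\begin{Lem}\label{lem:char}
Every algebra homomorphism $\chi\colon A\to\BK$ vanishes on $A_1$.
\end{Lem}

\begin{proof}
Suppose that $\chi(e_i(z))\neq0$, and let $J\subsetneq\CO$ be its annihilator. By \eqref{eq:quad}, the polynomial $P_{ii}-Q_{ii}$ kills $\chi(e_i(z))\chi(e_i(w))$, so it lies in $J\otimes\CO+\CO\otimes J$. It therefore vanishes at $(t,t)$ for any common zero $t\in\oK^\times$ of $J$. This contradicts \eqref{eq:diag}.
\end{proof}

\subsection{Substitution maps and the main results}

Let $\zeta'$ be another admissible datum over $\BK$, with color set $I'$. We mark the associated objects by primes. Consider a bijection $\sigma\colon I\to I'$ and monomials $t_i(z)=c_iz^{\epsilon_i}$, with $c_i\in\BK^\times$ and $\epsilon_i=\pm1$, such that
\begin{equation}\label{eq:match}
  g'_{\sigma(i)\sigma(j)}(x/y)=g_{ij}\big(t_i(x)/t_j(y)\big)\qquad\forall\, i,j\in I .
\end{equation}
Choose also nonzero $h_i\in\CO$. For a variable $x$ of color $\sigma(i)$, write $h(x)=h_i(x)$ and $t(x)=t_i(x)$, and give $t(x)$ the color $i$. Condition \eqref{eq:match} says that $\eta(x,y)=\zeta'(x/y)/\zeta(t(x)/t(y))$ is symmetric in $x,y$. It follows from \eqref{eq:shuffle} that
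\begin{equation}\label{eq:Theta}
  (\Theta F)(S)=F(t(S))\prod_{x\in S}h(x)\prod_{\{x,y\}\subset S}\eta(x,y)
\end{equation}
defines an algebra isomorphism $\CR\to\CR'$. It restricts to an injective homomorphism
\begin{equation}\label{eq:subst}
  A\longrightarrow A',\qquad e_i[f]\longmapsto e'_{\sigma(i)}\big[h_i\cdot(f\circ t_i)\big],
\end{equation}
which we call a \textbf{substitution map}. It is surjective if and only if all $h_i$ are monomials, in which case it has the form \eqref{eq:monomial}.

Now let $\varphi\colon A\to A'$ be any unital $\BK$-algebra homomorphism. By Lemma~\ref{lem:char}, it maps $A_1$ to $\bigoplus_{d\geq1}A'_d$. Hence it preserves the descending filtrations by total degree, and induces a graded homomorphism $\operatorname{gr}\varphi\colon A\to A'$. The restriction $\varphi_1\colon A_1\to A'_1$ of the latter is the \emph{linear part} of $\varphi$. We view it as a matrix of blocks $A_{\mathbf 1_i}\to A'_{\mathbf 1_a}$, with $i\in I$ and $a\in I'$. We call $\varphi$ \textbf{nondegenerate} if this block matrix has no zero row and no zero column. This holds whenever $\varphi_1$ is bijective, and in particular for every isomorphism.

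\begin{Thm}\label{thm:main}
Let $\zeta,\zeta'$ be admissible.

\noindent
(a) Every nondegenerate homomorphism $A(\zeta)\to A(\zeta')$ is a substitution map.

\noindent
(b) The $\BK$-algebras $A(\zeta)$ and $A(\zeta')$ are isomorphic if and only if \eqref{eq:match} has a solution. The isomorphisms are exactly the maps \eqref{eq:monomial} for which $(\sigma,c_i,\epsilon_i)$ satisfy \eqref{eq:match}.

\noindent
(c) A homomorphism $A(\zeta)\to A(\zeta')$ with a bijective linear part is an isomorphism.
\end{Thm}

Parts (b) and (c) follow at once from (a) and the preceding discussion.

To state the second result, for a colored set $T$ and a variable $y$ of color $j$ we put
\begin{equation}\label{eq:Z}
  Z_j^+(y;T)=\prod_{x\in T}\zeta(x/y),\quad Z_j^-(y;T)=\prod_{x\in T}\zeta(y/x),\quad
  \Gamma_j(y;T)=\frac{Z_j^+(y;T)}{Z_j^-(y;T)}=\prod_{x\in T}g(x/y).
\end{equation}
We call $\zeta$ \emph{connected} if the graph on $I$ that joins $i$ and $j$ whenever $g_{ij}$ is not constant is connected.

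\begin{Thm}\label{thm:der}
Let $\zeta$ be admissible and connected.

\noindent
(a) The derivations of $A$ of degree $0\in\BZ^I$ are exactly the maps determined by
\[
  e_i[f]\longmapsto e_i\big[a_if+b\,z\partial_zf\big],\qquad a_i\in\CO,\quad b\in\BK .
\]

\noindent
(b) Assume that
\begin{equation}\label{eq:star}
  \text{no nonempty finite colored multiset $T$ in $\oK^\times$ has $\Gamma_j(y;T)=1$ for all $j$.}
\end{equation}
Then every homogeneous derivation of $A$ of nonzero degree in $\BZ^I$ is inner.
\end{Thm}

\subsection{Specialization maps}

Let $w_{i,a}$ ($i\in I$, $a\geq1$) be independent variables. A \emph{configuration} is a finite set of elements $w_{i,a}q_i^s$ with $s\in\BN$, where $w_{i,a}q_i^s$ has color $i$. Let $\CR^\circ\subset\CR$ be spanned by the functions that are regular at every configuration of the corresponding type. The factor $\zeta(x/y)$ is regular at any two distinct elements of a configuration. Hence $\CR^\circ$ is a subalgebra containing $A$.

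\begin{Lem}\label{lem:Gamma}
For every nonempty configuration $T$, there is $j\in I$ such that $\Gamma_j(y;T)\neq1$ as a function of $y$.
\end{Lem}

\begin{proof}
Choose $w_{j,a}q_j^s\in T$, with $s$ maximal for this pair $(j,a)$. Let $m$ be the least integer such that $g_{jj}$ has a zero or a pole at $q_j^m$. It exists because $g_{jj}(q_j)=0$. Exactly one factor of $\Gamma_j(y;T)$ has a zero or a pole at $y=w_{j,a}q_j^{s-m}$.
\end{proof}

Fix $n\geq1$. Let $N=I\times\{1,\dots,n\}$ and $L_n=\BK(w_{i,a})_{(i,a)\in N}$. For $m\in\BN^N$, let $\tau^m$ be the automorphism $w_{i,a}\mapsto q_i^{m_{i,a}}w_{i,a}$ of $L_n$, and consider the configuration
\[
  B(m)=\{w_{i,a}q_i^s \mid (i,a)\in N,\ 0\leq s<m_{i,a}\}.
\]
Thus $B(m+m')=B(m)\sqcup\tau^mB(m')$. On $\CB=\bigoplus_{m\in\BN^N}L_n\sE^m$, define a product by
\[
  f\sE^m\cdot f'\sE^{m'}=f\,\tau^m(f')\prod_{x\in B(m),\ y\in\tau^mB(m')}\zeta(x/y)\cdot\sE^{m+m'}.
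\]
It is associative, since both bracketings of a triple product give the product of $\zeta(x/y)$ over all pairs with $x$ in an earlier block than $y$. All these factors are finite and nonzero by (A2). Considering lexicographically leading exponents and using Dickson's lemma, we see that $\CB$ is a left and right noetherian domain. We grade it by $\deg\sE^m=\sum m_{i,a}$.

Define the \textbf{specialization map}
\[
  \phi_n\colon\CR^\circ\longrightarrow\CB,\qquad \phi_n(F)=\sum_m F(B(m))\,\sE^m ,
\]
where, for $F\in\CR^\circ_{\unl k}$, the sum runs over all $m$ such that $B(m)$ has type $\unl k$. Finally, put $K_i=\prod_{a=1}^nw_{i,a}$ and $K^{\unl s}=\prod_iK_i^{s_i}$ for $\unl s\in\BZ^I$. Parts (a) and (b) of the next lemma are variants of constructions in \cite[\S2]{Tsy22}.

\begin{Lem}\label{lem:spec}
(a) Each $\phi_n$ is a graded algebra homomorphism. If $F\neq0$, then $\phi_n(F)\neq0$ for all large $n$. In particular, $A$ is a domain.

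\noindent
(b) There is a nonzero $b\in\CB$ such that $K^{\unl s}b\in\phi_n(A)$ for all $\unl s\in\BZ^I$.
\end{Lem}

\begin{proof}
(a) Evaluate \eqref{eq:shuffle} at $B(m)$, where all factors are regular. Since $\zeta_{ii}(q_i)=0$, a summand vanishes if $w_{i,a}q_i^{s+1}\in S'$ and $w_{i,a}q_i^s\in S''$ for some $i,a,s$. The remaining summands have $S'=B(m')$ and $S''=\tau^{m'}B(m-m')$, which proves multiplicativity. If all $m_{i,a}\leq1$, then $B(m)$ consists of independent variables. This gives the second claim.

(b) Let $x_1,\dots,x_{n|I|}$ be variables, $n$ of each color. Choose $M$ such that all $(z-1)^M\zeta_{ij}(z)$ lie in $\CO$. The function
\[
  \Delta=\prod_{a<a'}(x_a-x_{a'})^{2M}\prod_{a\neq a'}\zeta(x_a/x_{a'})
\]
is color-symmetric, and it is a Laurent polynomial times $\prod_{a<a'}\zeta(x_a/x_{a'})$. By \eqref{eq:span}, the function $\Delta_{\unl s}=\Delta\cdot\prod_i\prod_{x\in S_i}x^{s_i}$ lies in $A$. It vanishes at $B(m)$ if some $m_{i,a}\geq2$, so only $m=(1,\dots,1)$ contributes to its specialization. Thus $\phi_n(\Delta_{\unl s})=K^{\unl s}b$ with $b=\phi_n(\Delta)\neq0$.
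\end{proof}

The nonzero homogeneous elements of a graded noetherian domain form an Ore set. Let $\CQ$ be the corresponding localization of $\CB$. It is a skew Laurent polynomial ring, in one variable of degree $1$, over the division ring $\CQ_0$. By the division algorithm, every right ideal of $\CQ$ is principal. The units of $\CQ$ are its nonzero homogeneous elements.

\begin{Lem}\label{lem:K}
A nonzero homogeneous element $Y\in\CQ$ that commutes with all $K_i$ has degree $0$.
\end{Lem}

\begin{proof}
Write $Y=b_1^{-1}b_2=b_3b_4^{-1}$ with homogeneous $b_1,\dots,b_4\in\CB$. The automorphism $\alpha_i(b)=K_i^{-1}bK_i$ multiplies $f\sE^m$ by $q_i^{m(i)}$, where $m(i)=\sum_am_{i,a}$. As $\alpha_i(Y)=Y$, we have both $b_2b_4=b_1b_3$ and $\alpha_i(b_2)b_4=\alpha_i(b_1)b_3$. Let $m_1,m_2$ be the leading exponents of $b_1,b_2$. Comparing leading terms gives $q_i^{m_1(i)}=q_i^{m_2(i)}$. Hence $m_1(i)=m_2(i)$ for all $i$, and so $\deg b_1=\deg b_2$.
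\end{proof}

\section{Derivations of shuffle algebras}\label{sec:der}

Throughout this section, $D\colon A\to\CR$ is a derivation of degree $\unl d\in\BZ^I$, so that $D(A_{\unl k})\subset\CR_{\unl k+\unl d}$. Applying $D$ to \eqref{eq:quad}, we obtain
\begin{equation}\label{eq:cocycle}
\begin{split}
  P_{ij}(z,w)\big(De_i(z)\star e_j(w)&+e_i(z)\star De_j(w)\big)\\
  &=Q_{ij}(z,w)\big(De_j(w)\star e_i(z)+e_j(w)\star De_i(z)\big).
\end{split}
\end{equation}

\subsection{Locality}

A priori, the values $D(e_{i,r})$ for different $r$ are unrelated. The next lemma shows that they satisfy a linear recurrence.

\begin{Lem}\label{lem:local}
Suppose that $\unl d+\mathbf 1_i\in\BN^I$. Let $S$ be a colored set of variables of this type, and put $C(z)=De_i(z)(S)\in\BK(S)[[z^{\pm1}]]$.

\noindent
(a) If $\unl d\neq0$, then $\prod_{x\in S_i}(z-x)\cdot C(z)=0$.

\noindent
(b) If $\unl d=0$, so that $S=\{x\}$, then $(z-x)^2C(z)=0$.
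\end{Lem}

\begin{proof}
Fix $j\in I$, let $y$ be a new variable of color $j$, and evaluate \eqref{eq:cocycle} at $S^+=S\sqcup\{y\}$. Multiplication by $\Pi(z)=\prod_{x\in S^+_i}(z-x)$ kills the two terms that contain the factor $e_i(z)$. What remains is a linear combination of the series $\delta(y'/w)$ with $y'\in S^+_j$. The coefficient of $\delta(y/w)$ gives
\begin{equation}\label{eq:kill}
  \Pi(z)\,\beta_j(z)\,C(z)=0,\qquad \beta_j(z)=P_{ij}(z,y)\,\Gamma_j(y;S)-Q_{ij}(z,y).
\end{equation}
Since $g_{ii}$ is not constant, $\beta_i\neq0$, and so $C$ is torsion. Its minimal polynomial $\mu$ lies in $\BK(S)[z]$, and is therefore coprime to $z-y$. By \eqref{eq:kill}, the polynomial
\[
  \mu_1=\mu\Big/\gcd\Big(\mu,\prod_{x\in S_i}(z-x)\Big)
\]
divides every $\beta_j$.

Let $t$ be a root of $\mu_1$. It is nonzero and algebraic over $\BK(S)$, so that
\begin{equation}\label{eq:mimic}
  \Gamma_j(y;S)=g_{ij}(t/y)\qquad\text{identically in $y$, for all } j\in I.
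\end{equation}
If $x\in S$ has color $j$, then the left-hand side vanishes at $y=x/q_j$, whence $t\in x\oK^\times$. This can hold for at most one variable $x$. Moreover, $S\neq\emptyset$ because $g_{ii}\neq1$. Thus $S=\{x\}$ and $t=cx$ with $c\in\oK^\times$. By \eqref{eq:mimic} and (A3), the variable $x$ has color $i$ and $t=x$. In particular, $\unl d=0$, which proves (a).

If $\unl d=0$, then $\beta_i(z)=P_{ii}(z,y)\big(g_{ii}(x/y)-g_{ii}(z/y)\big)$ has a simple zero at $z=x$. Hence $\mu_1$ divides $z-x$, which proves (b).
\end{proof}

\subsection{Derivations of nonzero degree}

For $G\in\CR$, we write $(\ad G)(F)=G\star F-F\star G$.

\begin{Prop}\label{prop:inner}
Let $\unl d\neq0$. If $\unl d\notin\BN^I$, then $D=0$. Otherwise, $D=\ad G$ for some $G\in\CR_{\unl d}$. Moreover:

\noindent
(a) if $D(A)\subset\CR^\circ$, then $G\in\CR^\circ$;

\noindent
(b) if $D(A)\subset A$ and \eqref{eq:star} holds, then $G\in A$.
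\end{Prop}

\begin{proof}
If $\unl d\notin\BN^I$ and $\unl d+\mathbf 1_i\in\BN^I$, then $S_i=\emptyset$ in Lemma~\ref{lem:local}(a), so $De_i(z)=0$. This proves the first claim. Now let $\unl d\in\BN^I$. By the same lemma,
\begin{equation}\label{eq:H}
  De_i(z)(S)=\sum_{x\in S_i}\delta(x/z)\,H_i(x;S\setminus x)
\end{equation}
for a rational function $H_i(x;T)$ that is color-symmetric in $T$. Here we used the uniqueness of the coefficients of $\delta(x/z)$ and the symmetry of the left-hand side.

Substitute \eqref{eq:H} into \eqref{eq:cocycle}, and evaluate at $T\sqcup\{x,y\}$, where $x,y$ have colors $i,j$. Take the coefficient of $\delta(x/z)\delta(y/w)$ and cancel the factor $P_{ij}(x,y)\zeta(x/y)=Q_{ij}(x,y)\zeta(y/x)$. Omitting $T$ from the notation, we get
\[
  H_i(x)Z_j^+(y)+H_j(y)Z_i^-(x)=H_j(y)Z_i^+(x)+H_i(x)Z_j^-(y),
\]
that is,
\begin{equation}\label{eq:separate}
  H_i(x)\cdot\big(Z_j^+(y)-Z_j^-(y)\big)=H_j(y)\cdot\big(Z_i^+(x)-Z_i^-(x)\big).
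\end{equation}
By Lemma~\ref{lem:Gamma}, there is $j$ with $Z_j^+\neq Z_j^-$. Put $G=H_j(y)/(Z_j^+(y)-Z_j^-(y))$. The case $i=j$ of \eqref{eq:separate} shows that $G$ is independent of $y$, so $G\in\CR_{\unl d}$. The general case gives
\begin{equation}\label{eq:HG}
  H_i(y;T)=G(T)\big(Z_i^+(y;T)-Z_i^-(y;T)\big)\qquad\forall\, i\in I .
\end{equation}
By \eqref{eq:H} and \eqref{eq:shuffle}, this says that $D$ and $\ad G$ agree on the generators of $A$.

(a) Let $T$ be a configuration of type $\unl d$. Choose $j$ as in Lemma~\ref{lem:Gamma}, and let $y=w_{j,a}$ be a variable not involved in $T$. Inverting a Vandermonde matrix in \eqref{eq:H} expresses $H_j$ through finitely many $D(e_{j,r})$, with coefficients that are regular at $T\sqcup\{y\}$. So $H_j$ is regular there. The function $Z_j^+-Z_j^-$ is regular and nonzero there. By \eqref{eq:HG}, $G$ is regular at $T$.

(b) We first claim that, for $F\in A_{\unl d+\mathbf 1_i}$, all coefficients of the expansion of $F(T\sqcup\{y\})/Z_i^+(y;T)$ at $y=\infty$ lie in $A_{\unl d}$. Indeed, group the summands of \eqref{eq:span} according to the position $a$ of $y$. After the division by $Z_i^+$, the factors that involve $y$ become $p\cdot\prod_{b>a}g(x_b/y)^{-1}$. The coefficients of their expansion are Laurent polynomials in the other variables, so we obtain functions of the form \eqref{eq:span} again.

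Apply this to $F=D(e_{i,r})$. By \eqref{eq:H} and \eqref{eq:HG}, the function being expanded equals
\[
  y^r\,G(T)\big(1-\Gamma_i(y;T)^{-1}\big)
\]
plus terms whose degree in $y$ is bounded independently of $r$. Taking $r$ large, we see that $cG\in A_{\unl d}$ for every coefficient $c\in\Lambda_{\unl d}$ of every series $1-\Gamma_i(y;T)^{-1}$. By \eqref{eq:star}, these coefficients have no common zero, so they generate the unit ideal of $\Lambda_{\unl d}$. Since $A_{\unl d}$ is a $\Lambda_{\unl d}$-module, $G\in A_{\unl d}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:der}}

Part (b) is contained in Proposition~\ref{prop:inner}. The maps in (a) extend to derivations of $\CR$ preserving $A$, namely
\[
  F(S)\longmapsto \Big(\sum_i\sum_{x\in S_i}a_i(x)\Big)F(S)+b\sum_{x\in S}x\partial_xF(S).
\]
Conversely, let $D$ be a derivation of $A$ of degree $0$. By Lemma~\ref{lem:local}(b), we have $De_i[f]=e_i[a_if+b_iz\partial_zf]$ for some $a_i,b_i\in\CO$. Subtracting one of the above derivations, we may assume that all $a_i=0$.

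For variables $x,y$ of colors $i,j$, put
\[
  \xi=b_i(x)\,x\partial_x+b_j(y)\,y\partial_y,\qquad W=P_{ij}(z,w)\zeta(x/y)-Q_{ij}(z,w)\zeta(y/x).
\]
The primary component of \eqref{eq:cocycle} at $(z,w)=(x,y)$ reads $W\cdot\xi\big(\delta(x/z)\delta(y/w)\big)=0$. We also have $W\cdot\delta(x/z)\delta(y/w)=0$. Hence $\xi(W)$ vanishes at $(z,w)=(x,y)$, which means that $\xi\big(g_{ij}(x/y)\big)=0$. Thus $b_i(x)=b_j(y)$ whenever $g_{ij}$ is not constant. The case $i=j$ shows that each $b_i$ is a constant, and these constants coincide because $\zeta$ is connected. \qed

\section{Homomorphisms of shuffle algebras}\label{sec:hom}

\subsection{The linear part}

\begin{Prop}\label{prop:linear}
If $\varphi\colon A\to A'$ is nondegenerate, then $\operatorname{gr}\varphi$ is a substitution map.
\end{Prop}

\begin{proof}
For $i\in I$ and $a\in I'$, let $C_{ia}(z;x)\in\BK[x^{\pm1}][[z^{\pm1}]]$ be the component of $\varphi_1(e_i(z))$ of color $a$. Apply $\operatorname{gr}\varphi$ to \eqref{eq:quad}, and evaluate at independent variables $x,y$ of colors $a,b$. With $\gamma=g'_{ab}(x/y)$, $P=P_{ij}(z,w)$ and $Q=Q_{ij}(z,w)$, we obtain
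\begin{equation}\label{eq:linear}
  (\gamma P-Q)\,C_{ia}(z;x)\,C_{jb}(w;y)=(\gamma Q-P)\,C_{ib}(z;y)\,C_{ja}(w;x).
\end{equation}
We work over an algebraic closure $\Omega$ of $\BK(x,y)$. If $(j,b)=(i,a)$, then $\gamma\neq-1$, and \eqref{eq:diag} gives
\begin{equation}\label{eq:sign}
  (\gamma P-Q)(z,z)=-(\gamma Q-P)(z,z)\neq0 .
\end{equation}

\noindent
\underline{Step 1}: \emph{each $C_{ia}$ is torsion, and its support is disjoint from $\oK$.}

Take $(j,b)=(i,a)$, and write $C_1=C_{ia}(z;x)$ and $C_2=C_{ia}(z;y)$. Suppose that these series are not torsion. Then they give nonzero vectors in the $\Omega(z)$-vector space $\Omega[[z^{\pm1}]]\otimes_{\Omega[z^{\pm1}]}\Omega(z)$. By \eqref{eq:linear}, the tensors $C_1\otimes C_2$ and $C_2\otimes C_1$ are proportional over $\Omega(z,w)$. Hence $C_2=\rho(z)C_1$ in this space for some $\rho\in\Omega(z)^\times$, and
\[
  (\gamma P-Q)\,\rho(w)=(\gamma Q-P)\,\rho(z).
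\]
Setting $w=z$ contradicts \eqref{eq:sign}.

Next, suppose that $t\in\oK^\times$ is a root of the minimal polynomial of $C_1$, of multiplicity $m$. It has the same multiplicity for $C_2$. Take the primary component of \eqref{eq:linear} at $(t,t)$, and multiply it by $(z-t)^{m-1}(w-t)^{m-1}$. This yields $(\gamma P-Q)(t,t)=(\gamma Q-P)(t,t)$, which again contradicts \eqref{eq:sign}.

\medskip
\noindent
\underline{Step 2}: \emph{if $t$ is in the support of $C_{ia}(z;x)$ and $s$ is in the support of $C_{jb}(w;y)$, then}
\begin{equation}\label{eq:support}
  g'_{ab}(x/y)=g_{ij}(t/s),
\end{equation}
\emph{and $t$ is a simple root of the minimal polynomial of $C_{ia}(z;x)$.}

By Step 1, $t$ is algebraic over $\BK(x)$ but not over $\BK$. It is therefore transcendental over $\BK(y)$, and does not lie in the support of $C_{ib}(z;y)$. So the right-hand side of \eqref{eq:linear} has no primary component at $(t,s)$. If $m$ is the multiplicity of $t$, it follows that $(z-t)^m$ divides $\gamma P(z,s)-Q(z,s)$. Since $t/s$ is transcendental over $\BK$, we have $P(t,s)\neq0$, and \eqref{eq:support} follows. For $(j,b)=(i,a)$, the derivative of $g_{ii}$ does not vanish at $t/s$, whence $m=1$.

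\medskip
\noindent
\underline{Step 3}: \emph{conclusion.}

Fix $a\in I'$. Let $t$ and $\tilde t$ lie in the supports of $C_{ia}(z;x)$ and $C_{\tilde\imath a}(z;x)$. By nondegeneracy, for every $j\in I$ there are $b\in I'$ and $s$ in the support of $C_{jb}(w;y)$. Then \eqref{eq:support} gives $g_{ij}(t/s)=g_{\tilde\imath j}(\tilde t/s)$. As $s$ is transcendental over $\BK(x)$, this means that
\[
  g_{\tilde\imath j}(z)=g_{ij}(cz)\qquad\forall\, j\in I,\qquad\text{where } c=t/\tilde t.
\]
Comparing zeros for $j=i$ shows that $c\in\oK^\times$. Hence $\tilde\imath=i$ and $\tilde t=t$ by (A3).

Using nondegeneracy again, we conclude that each $a\in I'$ has exactly one color $i=\pi(a)$ with $C_{ia}\neq0$, and that $\pi\colon I'\to I$ is surjective. Moreover, $C_{ia}=h_a(x)\,\delta(t_a(x)/z)$ with $h_a\neq0$ and a nonconstant $t_a\in\BK(x)$. All $h_at_a^r$, $r\in\BZ$, are Laurent polynomials. Therefore $t_a=c_ax^{p_a}$ with $c_a\in\BK^\times$ and $p_a\in\BZ\setminus\{0\}$. Now \eqref{eq:support} reads
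\begin{equation}\label{eq:match2}
  g'_{ab}(x/y)=g_{\pi(a)\pi(b)}\big(t_a(x)/t_b(y)\big).
\end{equation}

Suppose that $\pi(a)=\pi(\tilde a)$. For $b=\tilde a$, the left-hand side of \eqref{eq:match2} is invariant under a common rescaling of $x$ and $y$, so $p_a=p_{\tilde a}$. Hence there is $c\in\oK^\times$ with $t_{\tilde a}(x)=t_a(cx)$. For every such $c$, we have $g'_{\tilde ab}(z)=g'_{ab}(cz)$ for all $b$. Condition (A3) for $\zeta'$ gives $\tilde a=a$ and $c=1$. Thus $\pi$ is a bijection. Taking $\tilde a=a$, we also see that $c^{p_a}=1$ implies $c=1$, so $p_a=\pm1$. Therefore $\varphi_1$ has the form \eqref{eq:subst} with $\sigma=\pi^{-1}$.
\end{proof}

\subsection{The unipotent part}

\begin{Prop}\label{prop:unip}
Let $\psi\colon A\to\CR^\circ$ be an algebra homomorphism such that, for every $e\in A_1$, the difference $\psi(e)-e$ has components only in total degrees $\geq2$. Then $\psi$ is the inclusion.
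\end{Prop}

\begin{proof}
Let $\widehat\CR^\circ$ be the completion of $\CR^\circ$ with respect to the total degree.

\medskip
\noindent
\underline{Step 1}: \emph{there is $u\in\widehat\CR^\circ$ with constant term $1$ such that $\psi(F)=u\star F\star u^{-1}$ for all $F\in A$.}

We construct elements $u_d$, starting from $u_1=1$, such that $u_d^{-1}\star\psi(F)\star u_d-F$ has components only in total degrees $\geq k+d$, for all $F\in A_k$. Given $u_d$, the component of degree $k+d$ of this difference defines a derivation $A\to\CR^\circ$ of total degree $d$. It is a finite sum of $\BZ^I$-homogeneous derivations. By Proposition~\ref{prop:inner}(a), it equals $\ad G$ for some $G\in\CR^\circ$ of total degree $d$. Then $u_{d+1}=u_d\star(1+G)$ has the required property. We let $u$ be the limit of the $u_d$.

\medskip
\noindent
\underline{Step 2}: \emph{for every $n$, the series $U=\phi_n(u)$ has finitely many nonzero homogeneous components.}

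We work in the division ring $\widehat\CQ$ of series $\sum_{d\geq d_0}Y_d$ with $Y_d\in\CQ_d$. By Step 1,
\begin{equation}\label{eq:conj}
  U\phi_n(F)U^{-1}=\phi_n(\psi(F))\in\CB\qquad\forall\, F\in A .
\end{equation}
With $b$ as in Lemma~\ref{lem:spec}(b), it follows that
\[
  J=\sum_{\unl s\in\BZ^I}UK^{\unl s}b\,U^{-1}\CQ
\]
is a nonzero right ideal of $\CQ$. Write $J=p\CQ$. By construction, $UK_iU^{-1}J=J$. Hence both $\kappa_i=p^{-1}UK_iU^{-1}p$ and its inverse lie in $\CQ$. So $\kappa_i$ is homogeneous, and a comparison of lowest degrees shows that $\kappa_i\in\CQ_0$.

Put $Y=U^{-1}p=\sum_dY_d$. Then $K_iY=Y\kappa_i$. As $K_i$ and $\kappa_i$ have degree $0$, we get $K_iY_d=Y_d\kappa_i$ for every $d$. If $Y_d$ and $Y_{d'}$ are nonzero, then $Y_dY_{d'}^{-1}$ commutes with all $K_i$, and so $d=d'$ by Lemma~\ref{lem:K}. Thus $Y$ is homogeneous, and $U=pY^{-1}\in\CQ$.

\medskip
\noindent
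\underline{Step 3}: \emph{conclusion.}

Let $0\neq e\in A_1$. By \eqref{eq:conj} and Step 2, the equality $\phi_n(\psi(e))\,U=U\phi_n(e)$ holds in the graded domain $\CQ$. Comparing top degrees, we see that $\phi_n(\psi(e))$ has top degree $1$. Hence $\phi_n(\psi(e)-e)=0$ for all $n$, and $\psi(e)=e$ by Lemma~\ref{lem:spec}(a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to prove (a). By Proposition~\ref{prop:linear}, $\operatorname{gr}\varphi$ is the restriction of a map $\Theta$ of the form \eqref{eq:Theta}. Write $\Theta=\Theta_1\circ\Theta_0$, where $\Theta_0$ is obtained by replacing all $h_i$ by $1$, and $\Theta_1$ is the multiplication by $\prod_{x\in S}h(x)$. The map $\Theta_0$ restricts to an isomorphism $A\to A'$. The map $\Theta_1$ is an algebra automorphism of $(\CR')^\circ$, because the $h_i$ do not vanish at elements of configurations. Therefore
\[
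  \Theta_1^{-1}\circ\varphi\circ\Theta_0^{-1}\colon A'\longrightarrow(\CR')^\circ
\]
satisfies the hypothesis of Proposition~\ref{prop:unip}. It is thus the inclusion, and $\varphi=\Theta|_A$. \qed

\begin{Rk}
Condition \textup{(A3)} cannot be omitted. If $I=\{1,2\}$ and all four $\zeta_{ij}$ equal $(z-q)/(z-1)$, then the product \eqref{eq:shuffle} does not distinguish the colors, and $\mathrm{GL}_2(\BK)$ acts on $A$ by mixing them.
\end{Rk}

\section{Quantum loop algebras, integral forms and Hall algebras}\label{sec:app}

\subsection{Quantum loop algebras}

Let $\fg$ be the Kac--Moody algebra of an indecomposable symmetrizable Cartan matrix $(a_{ij})_{i,j\in I}$, with $(\alpha_i,\alpha_j)=d_ia_{ij}$ for positive integers $d_i$. For $v\in\BK^\times$ not a root of unity, let $A_v(\fg)=A(\zeta)$, where
\begin{equation}\label{eq:cartan}
  \zeta_{ij}(z)=\frac{z-v^{-(\alpha_i,\alpha_j)}}{z-1},\qquad\text{so that}\qquad
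  g_{ij}(z)=\frac{v^{(\alpha_i,\alpha_j)}z-1}{z-v^{(\alpha_i,\alpha_j)}} .
\end{equation}
Over $\BK=\BQ(v)$, the algebra $U^>_v(L\fg)$ defined by Drinfeld's quadratic and Serre relations maps isomorphically onto $A_v(\fg)$, generator to generator, when $\fg$ is of finite type \cite{NT21} or when $a_{ij}\in\{0,-1\}$ for all $i\neq j$ \cite{Neg21}. In general, the spherical shuffle algebra serves as the definition of the positive half of the quantum loop algebra \cite{Neg22}.

\begin{Thm}\label{thm:loop}
(a) The $\BK$-algebras $A_v(\fg)$ and $A_{v'}(\fg')$ are isomorphic if and only if there are a bijection $\sigma\colon I\to I'$ and a sign $\epsilon$ such that
\begin{equation}\label{eq:iso}
  (v')^{(\alpha'_{\sigma(i)},\alpha'_{\sigma(j)})}=v^{\epsilon(\alpha_i,\alpha_j)}\qquad\forall\, i,j\in I.
\end{equation}
In this case, $\sigma$ identifies the two Cartan matrices.

\noindent
(b) The automorphisms of $A_v(\fg)$ are exactly the maps
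\begin{equation}\label{eq:autloop}
  e_{i,r}\longmapsto\lambda_i\,c^{\,r}e_{\sigma(i),\,r+m_i},\qquad
  \lambda_i,c\in\BK^\times,\quad m_i\in\BZ,\quad \sigma\in\Aut\mathrm{Dyn}(\fg).
\end{equation}

\noindent
(c) Suppose that $\det\big(t^{(\alpha_i,\alpha_j)}-t^{-(\alpha_i,\alpha_j)}\big)\neq0$ in $\BZ[t^{\pm1}]$. This holds, for example, if the Cartan matrix is invertible. Then every homogeneous derivation of $A_v(\fg)$ of nonzero degree is inner.
\end{Thm}

\begin{proof}
Conditions (A1) and (A2) hold with $q_i=v^{-(\alpha_i,\alpha_i)}$. If $g_{i'i}(z)=g_{ii}(cz)$, then the values at $\infty$ give $(\alpha_{i'},\alpha_i)=(\alpha_i,\alpha_i)>0$, so $i'=i$. The position of the zero then gives $c=1$. Thus $\zeta$ is admissible, and it is clearly connected.

We now solve \eqref{eq:match}. If $a_{ij}\neq0$, then $g_{ij}$ is not constant, which forces $\epsilon_i=\epsilon_j$. Hence all $\epsilon_i$ equal one sign $\epsilon$. The values at $x/y=\infty$ give \eqref{eq:iso}. Comparing zeros gives $c_i=c_j$ whenever $a_{ij}\neq0$, so all $c_i$ coincide. Conversely, these conditions imply \eqref{eq:match}. The identity $(v^{(\alpha_i,\alpha_j)})^2=(v^{(\alpha_i,\alpha_i)})^{a_{ij}}$ shows that \eqref{eq:iso} determines the Cartan matrix. For $(\fg',v')=(\fg,v)$, the case $i=j$ of \eqref{eq:iso} forces $\epsilon=1$. Parts (a) and (b) now follow from Theorem~\ref{thm:main}(b).

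For (c), we verify \eqref{eq:star}. The group ring $\BZ[\oK^\times]$ is a free module over $\BZ[t^{\pm1}]$, where $t=[v]$. Given $T$, put $p_i=\sum_{x\in T_i}[x]$. By \eqref{eq:cartan}, the divisor of $\Gamma_j(y;T)$ equals $\sum_i(t^{(\alpha_i,\alpha_j)}-t^{-(\alpha_i,\alpha_j)})\,p_i$. If it vanishes for all $j$, then all $p_i=0$, and $T$ is empty. Theorem~\ref{thm:der}(b) applies.
\end{proof}

In particular, \eqref{eq:aut} holds, and the isomorphism \eqref{eq:Psi} is unique up to the maps \eqref{eq:autloop}.

\subsection{Integral forms}

Let $\fg$ be simple and $\BK=\BQ(v)$. An \emph{integral form} of $U^>_v(L\fg)$ is a $\BZ[v,v^{-1}]$-subalgebra that spans it over $\BQ(v)$. Examples are the RTT forms of \cite{Tsy18,HT24,HT25}, and the Lusztig form $\mathbf U^>_v(L\fg)$ generated by the divided powers $e_{i,r}^k/[k]_{v^{d_i}}!$.

\begin{Cor}
Every $\BZ[v,v^{-1}]$-algebra automorphism of an integral form of $U^>_v(L\fg)$ is the restriction of a map \eqref{eq:autloop}. The automorphisms of $\mathbf U^>_v(L\fg)$ are exactly the restrictions of those maps with $\lambda_i,c\in\pm v^{\BZ}$.
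\end{Cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:loop}(b) by extension of scalars. The elements $e_{i,r}$ form a $\BZ[v,v^{-1}]$-basis of the degree one component of $\mathbf U^>_v(L\fg)$. So, for an automorphism of this form, all $\lambda_ic^r$ are units of $\BZ[v,v^{-1}]$. Conversely, such a map permutes the divided powers up to units.
\end{proof}

\begin{Rk}
The Yangian counterpart of Theorem~\ref{thm:loop}(b) is false. The derivation $\ad\mathsf x_{i,0}$ of $Y^>_\hbar(\fg)$ is nonzero and locally nilpotent, so its exponential is an automorphism that does not preserve the grading.
\end{Rk}

\subsection{$K$-theoretic Hall algebras}

Let $\mathsf Q$ be a finite quiver with vertex set $I$, where loops and multiple edges are allowed. Let $\BK=\BQ(q,t_e)$, with one variable $t_e$ for each edge. By \cite{Neg21}, in the normalization of \cite[\S1]{Neg22}, the localized preprojective $K$-theoretic Hall algebra of $\mathsf Q$ is isomorphic to $A_{\mathsf Q}=A(\zeta)$, where
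\[
  \zeta_{ij}(z)=\Big(\frac{1-z/q}{1-z}\Big)^{\delta_{ij}}\prod_{e\colon i\to j}\Big(\frac1{t_e}-z\Big)\prod_{e\colon j\to i}\Big(1-\frac{t_e}{qz}\Big).
\]
For the Jordan quiver, this is the positive half of the quantum toroidal algebra of $\mathfrak{gl}_1$.

\begin{Thm}
Every $\BK$-algebra automorphism of $A_{\mathsf Q}$ has the form \eqref{eq:monomial}. If $A_{\mathsf Q}$ and $A_{\mathsf Q'}$ are isomorphic as abstract rings, then the underlying graphs of $\mathsf Q$ and $\mathsf Q'$, with their loops and multiple edges, are isomorphic.
\end{Thm}

\begin{proof}
An edge $e\colon i\to j$ contributes to $g_{ij}$ a zero at $1/t_e$ and a pole at $q/t_e$. An edge $e\colon j\to i$ contributes a zero at $t_e/q$ and a pole at $t_e$. For $i=j$, there are in addition a zero at $q$ and a pole at $1/q$. There are no other zeros or poles, and no cancellations. Hence $\deg g_{ij}$ is the number of edges between $i$ and $j$ if $i\neq j$, while $\deg g_{ii}$ is one plus twice the number of loops at $i$.

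Conditions (A1) and (A2) hold with $q_i=q$. Suppose that $g_{i'i}(z)=g_{ii}(cz)$. The product of the zeros of $g_{i'i}$ divided by the product of its poles equals $q^{-\deg g_{i'i}}$ if $i'\neq i$, and $q^{3-\deg g_{ii}}$ if $i'=i$. This ratio and the degree are unchanged under $z\mapsto cz$, so $i'=i$. Multiplication by $c$ then permutes the zeros of $g_{ii}$. Thus $c$ is a root of unity and $cq$ is one of these zeros, which forces $c=1$. So $\zeta$ is admissible, and the first claim follows from Theorem~\ref{thm:main}(b).

By Lemma~\ref{lem:spec}(a), $A_{\mathsf Q}$ is a graded domain, so its group of units is $\BK^\times$. A ring isomorphism $A_{\mathsf Q}\to A_{\mathsf Q'}$ therefore identifies the two ground fields. After this identification, Theorem~\ref{thm:main}(b) provides a bijection $\sigma$ satisfying \eqref{eq:match}. In particular, $\deg g'_{\sigma(i)\sigma(j)}=\deg g_{ij}$ for all $i,j$, so $\sigma$ is an isomorphism of the underlying graphs.
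\end{proof}

\end{document}
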